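\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\W}{\mathrm W}\newcommand{\GW}{\mathrm{GW}}\newcommand{\K}{\mathrm K}
\newcommand{\KO}{\mathrm{KO}}\newcommand{\KU}{\mathrm{KU}}\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sq}{\mathrm{Sq}}\newcommand{\et}{\text{\'et}}
\newcommand{\bW}{\mathbf W}\newcommand{\bI}{\mathbf I}
\newcommand{\cK}{\mathcal K}\newcommand{\cG}{\mathcal G}\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
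\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title{Witt Groups of Curves and Surfaces:\\ Singularities and Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all shifted and twisted Witt groups of divisorial noetherian $\Z[\frac12]$-schemes of dimension at most two, with arbitrary singularities and residue fields, up to the cohomology of the sheaf $\bI^3$. In cohomological dimension at most two this correction vanishes, and the formulas known for smooth surfaces hold without change. We also treat smooth curves and surfaces in characteristic two, where smoothness turns out to be indispensable. Over algebraically closed fields we deduce the Grothendieck-Witt groups.

We then extend the comparison with topological KO-theory to singular complex surfaces and threefolds.
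\end{abstract}

\tableofcontents

\section*{Introduction}

Knebusch's Witt group of a scheme $X$ \cite{Kne} is one of the four groups $\W^i(X,L)$ that Balmer attaches to $X$ and a line bundle $L$ \cite{Bal}. Fern\'andez-Carmena computed it for smooth complex surfaces \cite{FC}. Zibrowius \cite{Zib} found all four untwisted groups of a smooth variety over a field $k$, assuming $\chr k\neq2$ and $\cd_2k(X)\le2$. He also determined the Grothendieck-Witt groups of smooth curves over algebraically closed fields, and he compared the Witt groups of smooth complex curves and surfaces with KO-theory. Later work has concentrated on the reals. The classical Witt group of real curves and surfaces is compared with a topological counterpart in \cite{KSW,KW}, and Lerbet \cite{Ler} treats shifted and twisted groups of smooth real curves and surfaces.

The computations of shifted groups start from the isomorphism $\W^i(X)\cong H^i(X,\bW)$ of Balmer and Walter \cite{BW}. This isomorphism fails for singular surfaces, and in characteristic two it fails even for $\PP^1\times\PP^1$ (Examples \ref{eg:sing} and \ref{eg:quadric}).

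Our first aim is to free the computations of \cite{Zib} from their hypotheses.
\begin{itemize}
\item We allow arbitrary singularities, including non-reduced and reducible schemes, and arbitrary twists. No ground field is needed.
\item We drop the bound on the cohomological dimension and identify the resulting correction term.
\item We treat smooth curves and surfaces in characteristic two.
\item Over algebraically closed fields, we compute the Grothendieck-Witt groups of surfaces as well as those of curves (Theorems \ref{thm:curves} and \ref{thm:GW}).
\end{itemize}
Let $\CH^2(X)\subset\K_0(X)$ be the group of classes with trivial rank and determinant. Write $\lambda$ for the class of $L$ in $\Pic(X)/2$, and put
\[ S\colon\Pic(X)/2\to\CH^2(X)/2,\qquad S(c)=c^2+\lambda c. \]
When $2$ is invertible, let $A^1=H^1_\et(X;\Z/2)$ and $A^2=H^2_\et(X;\Z/2)/\Pic(X)$. Let $A^3\subset H^3_\et(X;\Z/2)$ consist of the classes that vanish over every residue field. Finally, $\bI^3(L)$ denotes the third power of the fundamental ideal, as a Nisnevich sheaf twisted by $L$.

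\begin{theorem}\label{thm:A}
Let $X$ be a connected noetherian $\Z[\frac12]$-scheme of dimension at most two with an ample family of line bundles. Then $\W^3(X,L)=0$, and there is an exact sequence
\begin{equation}\label{eq:les}
\begin{aligned}
0&\to H^0(X,\bI^3(L))\to\W^0(X,L)\to V^0\to H^1(X,\bI^3(L))\to\W^1(X,L)\to V^1\\
&\to H^2(X,\bI^3(L))\to\W^2(X,L)\to V^2\to0
\end{aligned}
\end{equation}
in which the groups $V^i$ carry finite filtrations with
\begin{equation}\label{eq:V}
\begin{aligned}
\gr V^0&=[\Z/2]\oplus\ker(\lambda\colon A^1\to A^3)\oplus A^2,\\
\gr V^1&=\ker(S)/\lambda\ \oplus\ \coker(\lambda\colon A^1\to A^3),\\
V^2&=\coker(S).
\end{aligned}
\end{equation}
The bracketed summand is present only if $\lambda=0$. If all residue fields have $\cd_2\le2$, then $\W^i(X,L)=V^i$, $A^3=H^3_\et(X;\Z/2)$ and $\CH^2(X)/2=H^4_\et(X;\Z/2)$.
\end{theorem}

For smooth $X$ and trivial $L$, the last sentence is \cite[Theorem 3.1]{Zib}. More generally, for smooth varieties the theorem can be extracted from \cite{BW,Par,Tot,AF}. What is new is that it holds for singular schemes.

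For smooth varieties in characteristic two, we put instead $A^1=H^1_{\mathrm{fl}}(X,\mu_2)$, $A^2=H^0(X,\cK_2/2)$ and $A^3=H^1(X,\cK_2/2)$. Here $\cK_2/2$ is also known as $\Omega^2_{\log}$.

\begin{theorem}\label{thm:B}
Let $X$ be a smooth connected variety of dimension at most two over a field $k$ of characteristic two. The groups $\overline\W{}^i=H^i(X,\bW(L))$ fit into a sequence \eqref{eq:les} with $V^i$ as in \eqref{eq:V}, and
\[ \W^0(X,L)\cong\W^2(X,L)\cong\overline\W{}^0\oplus\overline\W{}^2,\qquad
\W^1(X,L)\cong\W^3(X,L)\cong\overline\W{}^1. \]
If $k$ is perfect, or more generally if $[k(X):k(X)^2]\le4$, then $\overline\W{}^i=V^i$.
\end{theorem}

One would like a single statement covering singular schemes in all characteristics. The formulas above do not admit such an extension: over an algebraically closed field of characteristic two, the Witt group of a reduced projective curve is infinite as soon as the curve is singular (Theorem \ref{thm:singtwo}).

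Our second aim is to remove smoothness from the comparison theorem of \cite{Zib}, which concerns maps
\[ gw^i\colon\GW^i(X,L)\to\KO^{2i}(X,L),\qquad w^i\colon\W^i(X,L)\to\KO^{2i}(X,L)/\K^0(X). \]

\begin{theorem}\label{thm:C}
For any quasi-projective complex scheme $X$ of dimension at most two and any $L$, the following are equivalent: all $gw^i$ are surjective; all $w^i$ are bijective; $\Pic(X)\to H^2(X;\Z)$ is surjective.
\end{theorem}

Theorem \ref{thm:cmp2} measures the failure in general, and Theorem \ref{thm:cmp3} gives the criterion in dimension three.

On a singular scheme, Witt groups do not satisfy descent, and negative K-theory is the obstruction. The proof of Theorem \ref{thm:A} uses the fact that in dimension two all negative K-theory comes from the sheaves $\Z$ and $\Gm$. The obstruction can then be computed, and it cancels exactly the cohomology groups that are absent in the smooth case. The complexes in \eqref{eq:V} are those of Pardon and Totaro \cite{Par,Tot}, twisted as in \cite{AF}. The passage to Grothendieck-Witt groups through Karoubi's sequences follows \cite{Zib}.

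We do not evaluate the connecting maps in \eqref{eq:les} when $\bI^3\ne0$. Nor do we treat singular surfaces in characteristic two, mixed characteristic $(0,2)$, or the twisted groups $\GW^0$ and $\GW^1$ of surfaces.

Section 1 collects the results we rely on. Section 2 deals with curves, using the main computations of Section 3. Section 4 contains the comparison with topology.

\subsubsection*{Notation and conventions}
Cohomology and sheaves of spectra refer to the Nisnevich topology unless otherwise indicated. We write $\Gamma$ for derived sections, and $\eps$ for the map from the \'etale to the Nisnevich site, with derived direct image $\eps_*$. Truncations $\tau$ are indexed homologically. A \emph{stalk} is the value at a henselian local ring $R$ of an \'etale $X$-scheme; its residue field is denoted $\kappa$. We put $\pf u=\langle u\rangle-1$. When $\lambda=0$ we take $L$ to be trivial, which does not change the groups in question.

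\section{Background on Witt groups}

\subsection{Grothendieck-Witt spectra}
Let $X$ be a finite-dimensional noetherian $\Z[\frac12]$-scheme with an ample family of line bundles. Let $\K(X)$ be its connective K-theory, with the involution $\sigma$ induced by $\mathcal Hom(-,L)$. Schlichting \cite{Sch17} constructs spectra $\GW^{[i]}(X,L)$ with $\pi_0=\GW^i(X,L)$ and $\pi_n=\W^{i-n}(X,L)$ for $n<0$. They are $4$-periodic in $i$ and fit into fibre sequences
\begin{equation}\label{eq:bott}
\GW^{[i-1]}(X,L)\xrightarrow{F}\K(X)\xrightarrow{H}\GW^{[i]}(X,L).
\end{equation}
The cokernel of $H$ on $\pi_0$ is $\W^i(X,L)$. For the $i$-th shift, $FH=1+(-1)^i\sigma$, and $HF=2$ if $-1$ is a square. The non-connective variants $\mathbb K$ and $\mathbb{GW}$ are Nisnevich sheaves, and by \cite[Theorem 8.14]{Sch17}
\begin{equation}\label{eq:square}
\GW^{[0]}\simeq\mathbb{GW}^{[0]}\times_{\mathbb K^{hC_2}}\K^{hC_2}.
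\end{equation}
For a local ring, $\W^1=\W^2=\W^3=0$ \cite{Bal}, the group $\GW^2$ is infinite cyclic on $H(1)$, and $\GW^{[2]}_1=\K_1\mathrm{Sp}=0$. For a henselian local ring, $R\to\kappa$ induces an isomorphism on $\W^0$ and equivalences on $\K/2$ and $\GW^{[i]}/2$ \cite[\S3]{BKOS}.

For smooth varieties in characteristic two we use the homotopy symmetric theory of \cite{CDH,CHN}. It has the sequences \eqref{eq:bott} and satisfies Nisnevich descent, homotopy invariance and d\'evissage \cite{CHN}. It is $2$-periodic in $i$, because $-1=1$. The odd Witt groups of a field vanish \cite[III, Corollary 1.3.8]{CDH}. The groups $\GW^0$ and $\W^0$ are the classical ones of symmetric bundles \cite[Theorem 1.2]{Sch25}. By descent and homotopy invariance, the stalks of the Witt groups inject into the Witt groups of the fraction fields (\cite{CHK}, with \cite{HK} for finite ground fields).

\subsection{Sheaves in low degrees}\label{sec:sheaves}
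From now until the end of Section 3, $X$ is connected of dimension at most two, so its Nisnevich cohomological dimension is at most two. The sheaf $\cK=\tau_{\ge0}\mathbb K$ has homotopy sheaves $\Z$, $\Gm$, $\cK_2,\dots$. The descent spectral sequence gives $\CH^2(X)=H^2(X,\cK_2)$. Up to sign, the cup product of line bundles $M$ and $M'$ is $([M]-1)([M']-1)$, and classes of rank zero annihilate $\CH^2(X)$. Since $\K_2$ of a local ring is generated by symbols \cite{DS}, the involution $\sigma$ is trivial on $\cK_2$, hence on $\CH^2(X)$.

Let $\bW(L)$ be the sheaf associated with $\W^0(-,L)$. If $2$ is invertible, $\bI^j(L)$ is the subsheaf with stalks $I^j(\kappa)$. In characteristic two, it is the subsheaf of sections that lie generically in $I^j$. In both cases $\bW/\bI^1=\Z/2$, and
\begin{equation}\label{eq:milnor}
\bI^1/\bI^2\cong\Gm/2,\quad\pf u\mapsto u;\qquad
\bI^2/\bI^3\cong\cK_2/2,\quad\pf u\pf v\mapsto\{u,v\}.
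\end{equation}
If $2$ is invertible, this follows from Merkurjev's theorem \cite{Mer} and rigidity, which also identify $\cK_2/2$ with $R^2\eps_*\mu_2$. In characteristic two, let $K$ be the fraction field of $R$. The group $\W^0(R)\subset\W^0(K)$ is generated by forms of rank one, and $R^*/2$ injects into $K^*/2$. This gives the first isomorphism and shows that $\bI^2(R)$ is generated by the $\pf u\pf v$. The second then follows from Kato's isomorphism $I^2(K)/I^3(K)\cong\K_2(K)/2$ \cite{Kat}, because $\K_2(R)/2\to\K_2(K)/2$ is injective by Quillen's proof of Gersten's conjecture, applied with finite coefficients.

The quotients in \eqref{eq:milnor} are unaffected by twisting.

\begin{lemma}\label{lem:cech}
The composition of $\Pic(X)/2\to H^1(X,\Gm/2)$ with the boundary map of
$0\to\cK_2/2\to\bI^1(L)/\bI^3(L)\to\Gm/2\to0$ is $S$.
\end{lemma}
\begin{proof}
Choose local forms $\theta_i$ of rank one with $\theta_j=\langle l_{ij}\rangle\theta_i$, where $(l_{ij})$ is a cocycle for $L$. Lift a cocycle $(g_{ij})$ for $c$ to the cochain $\pf{g_{ij}}\theta_i$. As $\pf{gh}=\pf g+\pf h+\pf g\pf h$, its coboundary is $(\pf{l_{ij}}-\pf{g_{ij}})\pf{g_{jk}}\theta_i$. This represents $\lambda c+c^2$.
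\end{proof}

\section{Curves}

\subsection{Grothendieck-Witt groups of curves}

\begin{theorem}\label{thm:curves}
Let $C$ be a connected quasi-projective scheme of dimension one over an algebraically closed field $k$, and write $\Pic=\Pic(C)$. If $\chr k\ne2$, then
\begin{align*}
\GW^0(C,L)&\cong\Z\oplus A^1\oplus\Pic/(2,L) & \W^0(C,L)&\cong[\Z/2]\oplus A^1\\
\GW^1(C,L)&\cong\Pic & \W^1(C,L)&\cong\Pic/(2,L)\\
\GW^2(C,L)&\cong\Z & \W^2(C,L)&=0\\
\GW^3(C,L)&\cong(\Z\oplus\Pic)/\Z\cdot(2,L) & \W^3(C,L)&=0.
\end{align*}
Here $\Pic/(2,L)$ means $\Pic/(2\Pic+\Z L)$. If $\chr k=2$ and $C$ is smooth, the groups are $2$-periodic, $\GW^0(C,L)\cong\Z\oplus A^1$, and the other three entries of the first two rows are unchanged.
\end{theorem}

\begin{proof}[Proof, assuming Theorems \ref{thm:A} and \ref{thm:B} and Lemma \ref{lem:J}]
Since $A^2$, $A^3$ and $\CH^2(C)$ vanish, the Witt groups are as stated. We have $\K_0(C)=\Z\oplus\Pic$ with $\sigma(r,c)=(r,rL-c)$. Lemma \ref{lem:J} gives $F(\GW^1)=\Pic$. For $\chr k\neq2$ it also gives $\GW^2=\Z\cdot H(1)$, and $\GW^3$ follows from \eqref{eq:bott}.

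The kernel of $H\colon\K_0\to\GW^0$ is $F(\GW^3)$. This is $(1-\sigma)\K_0=2\Pic+\Z L$ if $\chr k\ne2$, and $\Pic$ otherwise. So the subgroup $G\subset\GW^0$ of rank zero is an extension of $A^1$ by $\Pic/(2,L)$, respectively by zero. For $y\in G$ we have $F(y)\in\Pic[2]\subset2\Pic$, hence $2y=HF(y)=0$. The extension therefore splits.

The map $G\to A^1$ is the discriminant, so $F(G)=\Pic[2]$. It follows that $F(\GW^0)$ contains all $\sigma$-invariant elements. Thus the surjection $F\colon\GW^1\to\Pic$ is injective on $H(\K_0)$. Modulo $H(\K_0)$ it induces a surjection $\W^1\to\Pic/(2,L)$ of finite groups of equal order. Hence it is bijective.
\end{proof}

\subsection{Singular curves in characteristic two}

Here $\W$ denotes Knebusch's Witt group.

\begin{theorem}\label{thm:singtwo}
Let $C$ be a connected reduced projective curve over an algebraically closed field $k$ of characteristic two. Let $R$ be its semilocal ring at a non-empty finite set of closed points containing all singular points. Let $I^2(R)\subset\W(R)$ be generated by the forms $\langle1,u,v,uv\rangle$. Then
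\[ \W(C)\cong\Z/2\oplus H^1_{\mathrm{fl}}(C,\mu_2)\oplus I^2(R). \]
This group is finite if and only if $C$ is smooth.
\end{theorem}

\begin{proof}
A metabolic form over $R$ has a matrix $\left(\begin{smallmatrix}\varphi&1\\1&0\end{smallmatrix}\right)$. It extends to a metabolic form on $\mathcal O(-D)^n\oplus\mathcal O(D)^n$, for any effective divisor $D$ away from the chosen points that bounds the poles of $\varphi$. A Lagrangian over $R$ extends over $C$ by saturation, since the remaining local rings are discrete valuation rings. Therefore $\W(C)\to\W(R)$ is injective. For the same reason, a symmetric line bundle that is trivial over $R$ is trivial.

The function field $K$ of a component has $[K:K^2]=2$. So $\langle1,u,v,uv\rangle$ is isotropic over $K$, and hence metabolic. A metabolic space contains a unimodular lattice at every place, so this form extends over $C$. Thus $I^2(R)\subset\W(C)$. Since $\W(R)$ is generated by forms of rank one, $I^2(R)$ is the kernel of rank and determinant. On $\W(C)$ these invariants map onto $\Z/2\oplus H^1_{\mathrm{fl}}(C,\mu_2)$. All groups are killed by $2$, and the formula follows.

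For smooth $C$, finiteness follows from Theorem \ref{thm:curves}. Otherwise $R$ surjects onto $B=k[x,y]/(x,y)^2$. Following Kato \cite{Kat}, attach to an invertible symmetric matrix $b$ over $B$ the element
\[ \phi(b)=\textstyle\sum_ib_{ii}\otimes(b^{-1})_{ii}\in B\otimes_kB. \]
Under a change of basis $g$, the diagonals of $b$ and $b^{-1}$ are transformed by the mutually contragredient matrices obtained by squaring the entries of $g^{t}$ and $g^{-1}$. Squares in $B$ lie in $k$, so $\phi$ is an isometry invariant. It is additive and vanishes on metabolic forms. For $u=1+x$ and $v=1+ay$ with $a\in k$,
\[ \phi\langle1,u,v,uv\rangle=(1+u\otimes u^{-1})(1+v\otimes v^{-1})=a(x\otimes y+y\otimes x). \]
Units of $B$ lift to $R$, so $I^2(R)$ is infinite.
\end{proof}

\section{Surfaces}

\subsection{Witt groups of surfaces}

This subsection proves Theorem \ref{thm:A}. All four Witt groups will be read off from the single spectrum $\GW^{[0]}(X,L)$. We abbreviate $H^j=H^j_\et(X;\Z/2)$.

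\paragraph{The defect of descent.}
For $U$ \'etale over $X$, the connective cover of $\Gamma(U,\cK)$ is $\K(U)$. Put $N(U)=\tau_{<0}\Gamma(U,\cK)$ and $\cP=\tau_{\le1}\cK$. Since $\dim U\le2$, the spectrum $\Gamma(U,\tau_{\ge2}\cK)$ is connective, and therefore
\[ N(U)=\tau_{<0}\Gamma(U,\cP). \]
Consider the sheaf $\cG=\mathbb{GW}^{[0]}\times_{\mathbb K^{hC_2}}\cK^{hC_2}$. By \eqref{eq:square} we have fibre sequences
\[ \GW^{[0]}(U,L)\to\Gamma(U,\cG)\to N(U)^{hC_2}. \]
The presheaf $N$ lives in degrees $-1$ and $-2$ and has trivial stalks, so $N^{hC_2}$ has trivial stalks as well. Thus $\cG$ is the sheafification of $\GW^{[0]}(-,L)$. Its homotopy sheaves vanish in degrees $-1$, $-2$ and $-3$. Consequently, replacing $\cG$ by $\tau_{\ge0}\cG$ does not change the homotopy groups of the fibre in degrees $\ge-3$.

Let $\cG'$ be obtained from $\tau_{\le2}\tau_{\ge0}\cG$ by dividing out the subsheaf $H(\cK_2)\subset\pi_2\cG$. Since $\cP^{hC_2}$ is $1$-truncated, the map $\tau_{\ge0}\cG\to\cP^{hC_2}$ factors through $\cG'$. Let $E$ be the fibre of $\Gamma(X,\cG')\to N(X)^{hC_2}$. The fibre of $\tau_{\ge0}\cG\to\cG'$ is $2$-connective, with second homotopy sheaf a quotient of $\cK_2$. Hence
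\begin{equation}\label{eq:E}
\pi_0E=\GW^0(X,L)/H(\CH^2(X)),\qquad\pi_{-i}E=\W^i(X,L)\quad(i=1,2,3).
\end{equation}

\paragraph{An \'etale approximation.}
Put $\cE=\eps^*\cG'$ and $\cQ=\tau_{\ge0}\eps_*\cE$. Let $\theta$ be the local class of a form of rank one, and $\eta$ the topological Hopf element.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item[(a)] The homotopy sheaves of $\cE$ are $\Z$, $\mu_2$, $\mu_2$ in degrees $0$, $1$, $2$. They are generated by $\theta$, $\eta\theta$, $\eta^2\theta$. On $\pi_1$, the map $F$ is the inclusion $\mu_2\subset\Gm$.
\item[(b)] If $x\in\K_0(X)$ has rank zero, the class of $H(x)$ in $\pi_0\Gamma(X_\et,\cE)$ is the image of $c_1(x)\in H^2_\et(X,\pi_2\cE)$.
\item[(c)] The fibre of $\cG'\to\cQ$ is the sheaf $\bI^3(L)$, placed in degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For a local ring, \eqref{eq:bott} and the values of $\GW^{[2]}$ recalled above give $\GW^{[3]}_0=\Z/2$ and an isomorphism $H\colon\K_1\cong\GW^{[3]}_1$. Under this isomorphism, $F\colon\GW^{[3]}_1\to\K_1$ is squaring.

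Let $\cG^{[3]}$ be the sheafification of $\GW^{[3]}$. By \eqref{eq:bott}, the cofibre of $F\colon\tau_{\ge1}\cG^{[3]}\to\tau_{\ge1}\cK$ maps to $\cG$. This map is bijective on $\pi_n$ for $n\ge2$, and injective on $\pi_1$ with cokernel $\Z/2$. Dividing out $H(\cK_2)$ and the higher homotopy sheaves turns the cofibre into
\[ \cC=\Sigma\,\mathrm{cone}(2\colon\Gm\to\Gm)=\tau_{\ge1}\eps_*\Sigma^2\mu_2. \]
So we have a map $\cC\to\cG'$, bijective on $\pi_2$ and injective on $\pi_1$ with cokernel $\Z/2$. By construction, $H\colon\tau_{\ge1}\cK\to\cG'$ is the composition $\tau_{\ge1}\cK\to\Sigma\Gm\to\cC\to\cG'$. This proves (b) and identifies the homotopy sheaves of $\cE$.

The class $\eta$ generates the cokernel on $\pi_1$, since $F(\eta)=-1$ whereas $FH=0$ on $\K_1$. The class of $\eta^2$ in $\pi_2\cG'=\mu_2$ is a sign defined over $\Z[\frac12]$, so it may be evaluated over $\C$. There it is non-trivial: $\eta^2\neq0$ in $\pi_2\KO$, whereas the divisible group $\K_2(\C)$ maps to zero. This proves (a).

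The description of $\cC$ shows that $\cG'\to\cQ$ is bijective on $\pi_1$ and $\pi_2$. The stalk of $\pi_0\cG'$ is $\GW^0(\kappa)$. The stalk of $\pi_0\cQ$ is filtered by subgroups of $\Z$, $H^1(\kappa,\mu_2)$ and $H^2(\kappa,\mu_2)$; there are no incoming differentials because $\eta\theta$ is defined over $R$. The class $\theta$ has leading term $1$. The form $\langle u\rangle$ is the twist of $\langle1\rangle$ by the $\mu_2$-torsor $(u)$, so $\pf u\theta$ has leading term $(u)\eta\theta$. By multiplicativity, $\pf u\pf v\theta$ has leading term $(u)(v)\eta^2\theta$. By \eqref{eq:milnor}, the map on $\pi_0$ is therefore surjective with kernel $I^3(\kappa)$.
\end{proof}

By Hilbert's Theorem 90, $\cP=\tau_{\ge0}\eps_*\eps^*\cP$. Hence $\cG'\to\cP^{hC_2}$ factors through $\cQ$. Let $Y$ be the fibre of $\Gamma(X,\cQ)\to N(X)^{hC_2}$. By (c), we have a fibre sequence
\begin{equation}\label{eq:fib}
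\Gamma(X,\bI^3(L))\to E\to Y.
\end{equation}

\paragraph{The layers of $Y$.}
Apply $\tau_{\ge0}\eps_*$ to the Whitehead towers of $\cE$ and $\eps^*\cP$. The leading terms found above show that the resulting filtration of $\cQ$ has layers $\tau_{\ge0}\eps_*\Sigma^j\pi_j\cE$ for $j=0,1,2$. Since the rank is surjective, the corresponding layers of $N(X)$ are $\tau_{<0}\Gamma(X,\Z)$, $\tau_{<0}\Gamma(X,\Sigma\Gm)$ and $0$. The involution is trivial on $\Z$ and is inversion on $\Gm$. We obtain a filtration of $Y$, and we claim that its layers $Y_j$ have the following homotopy groups:
\[
\begin{array}{c|ccccc}
&\pi_1&\pi_0&\pi_{-1}&\pi_{-2}&\pi_{-3}\\\hline
Y_0&0&\Z&0&0&0\\
Y_1&\{\pm1\}&A^1&\Pic(X)/2&0&0\\
Y_2&H^1&H^2&A^3&\CH^2(X)/2&0
\end{array}
\]

For $j=0$, put $N_0=\tau_{<0}\Gamma(X,\Z)$. Then $N_0^{hC_2}=N_0\oplus\mathrm{Map}_*(BC_2,N_0)$, so $Y_0=\Z\oplus\Sigma^{-1}\mathrm{Map}_*(BC_2,N_0)$. The only possible homotopy group of the mapping spectrum in degrees $\ge-2$ is $\mathrm{Hom}(C_2,H^1(X,\Z))$. It vanishes because $H^1(X,\Z)$ is torsion-free.

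For $j=1$, note that a complex $D$ on which $C_2$ acts by $-1$ has
\[ D^{hC_2}=\textstyle\prod_{n\ge0}\Sigma^{-2n-1}D/2, \]
naturally in $D$, where $D/2$ is the cone of $2$. By the Kummer sequence, the map $\tau_{\ge0}\eps_*\Sigma\mu_2\to(\Sigma\Gm)^{hC_2}$ is the connective cover, that is, the factor $n=0$. Now take $D=\Gamma(X,\Sigma\Gm)$. Then $Y_1$ is the sum of $\Sigma^{-1}(\tau_{\ge0}D)/2$ and a spectrum concentrated in degrees $\le-4$. The homotopy groups of $\tau_{\ge0}D$ are $\Pic(X)$ and $\mathcal O^*(X)$, which gives the second row.

For $j=2$, we have $Y_2=\Gamma(X,\tau_{\ge0}\eps_*\Sigma^2\mu_2)$. The Leray spectral sequence gives the third row, with $\pi_{-1}=\ker(H^3\to H^0(X,R^3\eps_*\mu_2))=A^3$ and $\pi_{-2}=H^2(X,\cK_2/2)=\CH^2(X)/2$.

\paragraph{The differentials.}
The map $Y\to\Gamma(X_\et,\cE)$ respects the filtrations. It is injective on the entries of the table in degrees $\ge-1$. First differentials between these entries may therefore be computed in the \'etale descent spectral sequence.

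The rank one component of $\tau_{\le1}\cE$ is a $\mu_2$-gerbe. The gerbe of $L$-valued forms of rank one maps to it by an equivalence, because the automorphism $-1$ has determinant $-1$. This is the gerbe of square roots of $L$, so $d_2\theta=\lambda\eta\theta$.

The spectral sequence is a module over the untwisted one. In the latter, $\eta$ is a permanent cycle. So is $a\eta$ for $a\in A^1$, being the leading term of $\langle M\rangle-1$ for the corresponding symmetric line bundle $M$. Hence
\[ d_2(\eta\theta)=\lambda\eta^2\theta,\qquad d_2(a\eta\theta)=a\lambda\eta^2\theta. \]
Thus the three differentials $\Z\to\Pic(X)/2$, $\{\pm1\}\to H^2$ and $A^1\to A^3$ are given by $\lambda$.

To find the differential $\Pic(X)/2\to\CH^2(X)/2$, map the filtration of $\cQ$ to its sheaves $\pi_0$. By the proof of Lemma \ref{lem:Q}, this gives the extension considered in Lemma \ref{lem:cech}, so the differential is $S$.

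The only possible longer differential starts on the kernel of $\Z\to\Pic(X)/2$. It vanishes, since this kernel is generated by the rank of a global form: $\langle1\rangle$ if $\lambda=0$, and $H(1)$ otherwise.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $V^1=\pi_{-1}Y$ and $V^2=\pi_{-2}Y$. They have the form \eqref{eq:V}, and $\pi_{-3}Y=0$. The group $\pi_0Y$ has graded pieces
\begin{equation}\label{eq:pi0}
\Z\text{ or }2\Z,\qquad\ker(\lambda\colon A^1\to A^3),\qquad H^2/\lambda,
\end{equation}
the first two being detected by rank and discriminant. Let $V^0$ be the quotient of $\pi_0Y$ by the image of $H(\K_0(X))$. As $H(1)$ has rank two, Lemma \ref{lem:Q}(b) shows that $V^0$ has the form \eqref{eq:V}.

Take the long exact sequence of \eqref{eq:fib}, insert \eqref{eq:E}, and divide $\pi_0E$ and $\pi_0Y$ by the hyperbolic classes. This gives $\W^3(X,L)=0$ and the sequence \eqref{eq:les}. Its first map is injective because its composition with $\W^0(X,L)\to H^0(X,\bW(L))$ is.

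If the residue fields have $\cd_2\le2$, then $\bI^3=0$ and $R^q\eps_*\mu_2=0$ for $q\ge3$. The last sentence of the theorem follows.
\end{proof}

\begin{example}\label{eg:sing}
Let $X$ be the union of the four faces $t_i=0$ in the complex affine space $\{t_0+t_1+t_2+t_3=1\}$. As $X$ is affine, $H^4=0$, and so $\W^2(X)=0$. But $H^2(X,\bW)$ surjects onto the Nisnevich group $H^2(X,\Z/2)$, which is $\Z/2$ by Mayer-Vietoris for the four planes.
\end{example}

\begin{remark}
The filtrations split when $-1$ is a square, since the groups are then killed by $2$. They need not split otherwise: $\W^1(\PP^1_{\mathbb F_3})=\W^0(\mathbb F_3)=\Z/4$.

If the residue fields have $\cd_2\le3$, as for surfaces over finite fields, then $\bI^3(L)\cong R^3\eps_*\mu_2$ \cite{OVV}. The Leray spectral sequence then expresses the correction terms through the cycle map $\mathrm{cl}\colon\CH^2(X)/2\to H^4$. Namely, $H^2(X,\bI^3)=H^5$, $H^1(X,\bI^3)=\coker(\mathrm{cl})$, and $H^0(X,\bI^3)$ is an extension of $\ker(\mathrm{cl})$ by $H^3/A^3$.
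\end{remark}

\subsection{Characteristic two}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The sheaf associated with $\W^q(-,L)$ is $\bW(L)$ for even $q$. It is zero for odd $q$, as its stalks inject into odd Witt groups of fields. The descent spectral sequence is concentrated in columns $0$, $1$, $2$ and in even rows, so it collapses. All groups are killed by $2$, which gives the stated decompositions.

Put $V^i=H^i(X,\bW(L)/\bI^3(L))$, so that \eqref{eq:les} is a long exact cohomology sequence. By \eqref{eq:milnor}, the coefficient sheaf is filtered with quotients $\Z/2$, $\Gm/2$ and $\cK_2/2$. Since $X$ is smooth, the first has no higher cohomology. The second has cohomology $A^1$, $\Pic(X)/2$, $0$. The third has cohomology $A^2$, $A^3$, $\CH^2(X)/2$.

In the notation of Lemma \ref{lem:cech}, we have $\theta_j-\theta_i=\pf{l_{ij}}\theta_i$, so the first differential sends $1$ to $\lambda$. Multiplying by $\langle M\rangle-1$ shows that it sends $a\in A^1$ to $a\lambda$. On $\Pic(X)/2$ it is $S$, by that lemma. If $\lambda=0$, the form $\langle1\rangle$ is global, so there is no longer differential. This proves \eqref{eq:V}.

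If $[K:K^2]\le4$ for $K=k(X)$, the same holds for all finite separable extensions of $K$. Then $I^3$ vanishes for these fields \cite{Kat}, and $\bI^3=0$.
\end{proof}

\begin{example}\label{eg:quadric}
For $X=\PP^1\times\PP^1$ over an algebraically closed field, $A^1=A^2=0$ and $S=0$ when $L$ is trivial. So the classical Witt group is $(\Z/2)^2$ in characteristic two, and $\Z/2$ otherwise. In particular, in characteristic two it does not inject into the Witt group of the function field.
\end{example}

\subsection{Grothendieck-Witt groups of surfaces}

In this subsection $k$ is algebraically closed, and $X$ is a connected quasi-projective $k$-scheme of dimension at most two. We assume that $X$ is smooth if $\chr k=2$. We often omit $X$ from the notation.

\begin{theorem}\label{thm:GW}
Let $P=\{c\in\Pic\mid c^2\in2\CH^2\}$. If $\chr k\neq2$, let $U$ be the group of elements $1+a+w$ with $a\in H^1$, $w\in H^2$ and $w^2=0$ in $H^4$, under multiplication modulo degrees $\geq3$. Then
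\begin{align*}
\GW^0(X)&\cong\Z\oplus\CH^2\oplus U, & \GW^2(X)&\cong\Z\oplus\CH^2,\\
\GW^1(X)&\cong P\oplus H^3\oplus H^4/\Sq^2H^2, & \GW^3(X)&\cong\Z/2\oplus\Pic.
\end{align*}
If $\chr k=2$, the groups are $2$-periodic, with
\[ \GW^0(X)\cong\Z\oplus\CH^2\oplus A^1\oplus A^2,\qquad\GW^1(X)\cong P\oplus A^3. \]
\end{theorem}

For $\GW^2$ of smooth surfaces in characteristic not two, compare \cite{FS}.

\begin{lemma}\label{lem:J}
For any $L$, there is a subgroup $J\subset\GW^2(X,L)$ that contains $H(x)$ for all $x$ of rank zero and is mapped isomorphically onto $\CH^2$ by $F$. If $\chr k\ne2$, then $\GW^2(X,L)=\Z\cdot H(1)\oplus J$. If $\chr k=2$, then $J$ is the kernel of restriction to the generic point. In both cases $F(\GW^1(X,L))=\ker(1+\sigma)$.
\end{lemma}

\begin{proof}
Let $\chr k\neq2$. We claim that $F\colon\GW^{[2]}_2(R)\to\K_2(R)$ is bijective on stalks. Over $\kappa$, this map is surjective with kernel $I^3(\kappa)=0$ by Suslin's theorem \cite[\S6]{Sus}. The map $R\to\kappa$ has a section, as $\kappa$ is separably generated over $k$. The relative groups are uniquely $2$-divisible by rigidity, and on them $FH=1+\sigma=2$ and $HF=2$. The claim follows. So the homotopy sheaves of $\GW^{[2]}$ in degrees $0$, $1$, $2$ are $\Z$, $0$, $\cK_2$. Descent gives the assertion, with $J=H^2(X,\cK_2)$.

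Let $\chr k=2$, and define $J$ as stated. For a field, $\GW^1=0$, because $\W^1=0$ and $H(1)=0$. By localization and d\'evissage, $J$ is therefore zero on a curve. On a surface it is generated by the push-forwards $e_x$ of the generators of $\GW^0(k(x))=\Z=\K_0(k(x))$ at closed points. Here $F(e_x)=[x]$.

For a curve $Z\subset X$, the map $H\colon\K_1(k(Z))\to\GW_1^{[2]}(k(Z))$ is zero, since it factors through the perfect group $\mathrm{Sp}(k(Z))$. So every $f\in k(Z)^*$ lifts to $\GW_1^{[1]}(k(Z))$. Comparing the localization sequence with that of K-theory shows that the boundary of such a lift is $\mathrm{div}(f)$. Thus $x\mapsto e_x$ respects rational equivalence and defines an inverse to $F|_J$.

Finally, $F(\GW^1)=\ker H$ by \eqref{eq:bott}. If $x+\sigma x=0$, then $H(x)\in J$ and $FH(x)=0$, so $H(x)=0$. The converse is clear.
\end{proof}

Let $X_1,\dots,X_m$ be resolutions of the proper two-dimensional irreducible components of $X_{\mathrm{red}}$. For $x\in\K_0(X)$ of rank zero, put $\deg x=(\chi(X_j,x))_j\in\Z^m$. This map is surjective on $\CH^2(X)$, because $\CH^2(X)$ surjects onto $\CH^2(X_{\mathrm{red}})$, which contains the classes of smooth points.

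Its kernel $D\subset\CH^2$ is $2$-divisible. For smooth $X$ this is classical. If $\chr k\ne2$, it follows from $\CH^2/2=H^4=(\Z/2)^m$, where the second equality holds because resolution only modifies $X$ along curves and points. On $\CH^2$, the class $c_2$ modulo $2$ agrees with $\deg$ modulo $2$. Note that all torsion of $\CH^2$ lies in $D\subset2\CH^2$.

\begin{proof}[Proof of Theorem \ref{thm:GW}]
For $\chr k\ne2$, Lemma \ref{lem:J} gives $\GW^2$. As $\W^3=0$, it also gives $\GW^3=\K_0/(2\Z\oplus\CH^2)$. Let $G\subset\GW^0$ be the subgroup of rank zero. Elements of $\K_0$ of rank zero have the form $[M]-1+z$ with $z\in\CH^2$. If $M^2$ is trivial, then $2([M]-1)=-([M]-1)^2$ is a torsion element of $\CH^2$.

\emph{$\GW^0$ in characteristic two.} By Theorem \ref{thm:B}, $G/J\cong A^1\oplus A^2$. For $y\in G$, the determinant of $F(y)$ has order at most two, so $F(2y)\in2\CH^2$. Hence $2y\in2J$, and the extension splits.

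\emph{$\GW^0$ in characteristic not two.} The kernel of $H\colon\K_0\to\GW^0$ is $(1-\sigma)\K_0$. It consists of the classes $[M]-[M^{-1}]$, so $H$ is injective on $\CH^2$. By \eqref{eq:pi0}, $G/H(\CH^2)$ is an extension of $H^1$ by $H^2$.

The first invariant is the Stiefel-Whitney class $w_1$. On its kernel $G'$, the second invariant is $w_2$. Indeed, the construction of $\cE$ makes sense on the big \'etale site of $k$, so the invariant is given by a class in $H^2_\et(B\mathrm{SO}_n;\Z/2)=\Z/2\cdot w_2$ for $n\ge3$. This class is non-zero by Lemma \ref{lem:Q}(b).

The total Stiefel-Whitney class of $H(x)$ is the total Chern class of $x$ modulo $2$ \cite[Proposition 5.5]{EKV}. Applied to $2y=HF(y)$, this gives
\begin{equation}\label{eq:w2}
\deg F(y)\equiv w_2(y)^2\in H^4\qquad(y\in G').
\end{equation}
The group $G$ is generated by $G'$ and the classes $\langle M\rangle-1$, and $\deg([M]-1)=0$ for torsion $M$ by Riemann-Roch. Therefore $1+w_1+w_2$ identifies the kernel of $\deg F\colon G/H(\CH^2)\to(\Z/2)^m$ with $U$.

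On $H(\CH^2)$, the map $\deg F\colon G\to\Z^m$ is twice the degree. So its image has rank $m$, and its kernel is an extension of the finite $2$-group $U$ by $H(D)\cong D$. As $D$ is $2$-divisible, $G\cong\Z^m\oplus D\oplus U\cong\CH^2\oplus U$.

\emph{$\GW^1$.} For $x=[M]-1+z$ we have $x+\sigma x=([M]-1)^2+2z$. By Lemma \ref{lem:J}, the map $\det F\colon\GW^1\to\Pic$ thus has image $P$. Let $B$ be its kernel. A class $H(x)$ lies in $B$ exactly when $\det x$ has order at most two. Symmetric line bundles are killed by $H$, so $B\cap H(\K_0)=H(\CH^2)$.

Consequently, $B/H(\CH^2)$ is the kernel of a surjection $\W^1\to P/2\Pic=\ker S$. The target is finite, and $\W^1\cong\ker S\oplus A^3$. So $B/H(\CH^2)\cong A^3$.

Next, $H(\CH^2)\cong\CH^2/(\CH^2\cap F(\GW^0))$. In characteristic two this vanishes by Lemma \ref{lem:J}. Otherwise, suppose that $y\in G$ has $F(y)\in\CH^2$. Its discriminant comes from a unit $u$, and subtracting $\pf u$ moves $y$ into $G'$ without changing $F(y)$. Since $F(G')\supset2\CH^2$, formula \eqref{eq:w2} gives $H(\CH^2)\cong H^4/\Sq^2H^2$.

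It remains to split the extensions. Suppose that $y\in\GW^1$ satisfies $2y\in B$, and write $F(y)=[M]-1+z$. Then $M^2$ is trivial, and $([M]-1)^2+2z=0$ shows that $z$ is torsion. Hence $z\in2\CH^2\subset\ker H$, and $2y=HF(y)=0$. So $B$ is killed by $2$ and injects into $\GW^1/2$. It is therefore a direct summand.
\end{proof}

\section{Comparison}

Let $X$ be a quasi-projective complex scheme, possibly singular. Let $\KU(X)$ be the topological K-theory spectrum of $X(\C)$, with the involution induced by $\mathcal Hom(-,L)$. For a spectrum $Z$ with $C_2$-action, put $Z^{[i]}=S^{i-is}\wedge Z$, where $s$ is the sign representation. We set
\[ \KO^{2i}(X,L)=\pi_0(\KU(X)^{[i]})^{hC_2}. \]
For trivial $L$ these are the usual KO-groups. The homotopy fixed point theorem \cite[Theorem 2.4]{BKOS} states that $\GW^{[i]}(X,L)\simeq(\K(X)^{[i]})^{hC_2}$. We take $gw^i$ and $w^i$ to be induced by the equivariant map $\K(X)\to\KU(X)$. They are compatible with \eqref{eq:bott} and its topological analogue, and their definition requires no representability hypothesis.

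If $Z$ is connective, the cokernel of the transfer $\pi_0Z\to\pi_0(Z^{[i]})^{hC_2}$ is $\pi_{-i}Z^{tC_2}$. Let $\Delta$ be the cofibre of $\K(X)\to\tau_{\ge0}\KU(X)$. We obtain a long exact sequence
\begin{equation}\label{eq:tate}
\cdots\to\W^i(X,L)\xrightarrow{w^i}\KO^{2i}(X,L)/\K^0(X)\to\pi_{-i}\Delta^{tC_2}\to\W^{i+1}(X,L)\to\cdots
\end{equation}

We also use the Quillen-Lichtenbaum theorem for singular varieties \cite[Theorem 3.1]{KSW}; see \cite{Wei} for recent extensions. If $\dim X\le d$, the map $\mathbb K_n(X;\Z/q)\to\K^{-n}(X;\Z/q)$ is bijective for $n\ge d-1$ and injective for $n=d-2$. In other words, the cofibre $\widetilde\Delta$ of $\mathbb K(X)\to\KU(X)$ has $\pi_n(\widetilde\Delta/q)=0$ for $n\ge d-1$. We have $\pi_n\Delta=\pi_n\widetilde\Delta$ for $n\ge1$ and $\pi_0\Delta\subset\pi_0\widetilde\Delta$. So, for $d\geq2$, the group $\pi_n\Delta$ is uniquely divisible for $n\ge d-1$ and torsion-free for $n=d-2$.

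\subsection{Curves and surfaces}

\begin{theorem}\label{thm:cmp2}
Suppose $\dim X\le2$. Then $T=H^2(X;\Z)/\Pic(X)$ is a finitely generated free abelian group, and for odd $i$ there are exact sequences
\[ 0\to\W^i(X,L)\to\frac{\KO^{2i}(X,L)}{\K^0(X)}\to T/2\to\W^{i+1}(X,L)\to\frac{\KO^{2i+2}(X,L)}{\K^0(X)}\to0. \]
\end{theorem}

\begin{proof}
The group $\K^0(X)$ is filtered by integral cohomology in degrees $0$, $2$, $4$. The map $\CH^2(X)\to H^4(X;\Z)=\Z^m$ is surjective, as we saw in Section 3.3. Hence $\pi_0\Delta=T$. This group is torsion-free, and $\sigma$ acts on it by $-1$. The higher homotopy groups of $\Delta$ are uniquely divisible and do not contribute to $\Delta^{tC_2}$. So $\pi_{-i}\Delta^{tC_2}=\widehat H^i(C_2;T)$, which is $T/2$ for odd $i$ and zero for even $i$. Now apply \eqref{eq:tate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:cmp2}, all $w^i$ are bijective if and only if $T=0$. In that case $\K_0(X)\to\K^0(X)$ is surjective, so all $gw^i$ are surjective. Conversely, if $gw^1$ is surjective, then $FH(y)=y-\sigma y$ is algebraic for every $y\in\K^0(X)$. Hence $2T=0$, and so $T=0$.
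\end{proof}

\subsection{Threefolds}

\begin{theorem}\label{thm:cmp3}
Suppose $\dim X\le3$. The following are equivalent:
\begin{enumerate}
\item[(a)] All $gw^i$ are surjective and all $w^i$ are bijective.
\item[(b)] The maps $\K_0(X)\to\K^0(X)$ and $\K_1(X;\Z/2)\to\K^{-1}(X;\Z/2)$ are surjective, and $\K_0(X)/2\to\K^0(X)/2$ is injective.
\end{enumerate}
In particular, (a) does not depend on $L$.
\end{theorem}

\begin{proof}
Put $M=\pi_1\Delta$, a torsion-free group. Condition (b) says that $\pi_0\Delta=0$ and $M/2=0$. It implies that $\Delta^{tC_2}=0$, and hence (a).

Assume (a), and let $y\in\K^0(X)$. Write $H(y)=gw^1(a)$. Since $w^1$ is injective, $a=H(x)$ for some $x\in\K_0(X)$. Then $y-x$ lies in $F(\KO^0(X,L))$, which consists of algebraic classes because $gw^0$ is surjective. So $\pi_0\Delta=0$. Now \eqref{eq:tate} gives $\widehat H^*(C_2;M)=0$, and therefore $\widehat H^*(C_2;M/2)=0$. It suffices to show that $\sigma$ acts trivially on $M/2$, for then $M/2=\widehat H^0(C_2;M/2)=0$.

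The Zariski sheaf $\widetilde\Delta/2$ has no homotopy in degrees above one. Its groups $\pi_1$ thus form a sheaf, and $M/2$ embeds in the global sections. So we may argue locally. On a small affine open set $O$ on which $L$ is trivial, a given element of $M$ has trivial image in $\K_0(O)$, and so comes from some $y\in\K^{-1}(O)$. As $O$ is affine of dimension at most three, we have an extension
\[ 0\to H^3(O;\Z)\to\K^{-1}(O)\to H^1(O;\Z)\to0, \]
and $\sigma$ is trivial on the subgroup. After shrinking $O$, the Kummer sequence shows that the class of $y$ in $H^1(O;\Z/2)$ comes from a unit. Units vanish in $\pi_1\Delta(O)$. Modulo $2$, our element therefore comes from $H^3(O;\Z)$, and it is fixed by $\sigma$.
\end{proof}

\end{document}
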